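\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ef}{\mathsf{EF}}
\newcommand{\efx}{\mathsf{EFX}}
\newcommand{\efl}{\mathsf{EFL}}
\newcommand{\mms}{\mathsf{MMS}}
\newcommand{\aps}{\mathsf{APS}}

\title{\boldmath Seven Ninths of the Maximin Share Together with $\efx/\ef1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of indivisible goods to agents with additive valuations that are fair in an envy-based and a share-based sense at once. Akrami and Rathi showed that $2/3$ of the maximin share ($\mms$) can be guaranteed by a partial $\efx$ allocation and by a complete $\ef1$ allocation. Later work has not improved the constant $2/3$, although $7/9$ is attainable when envy is ignored.

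We close this gap. Every instance admits (i) a partial allocation that is $\efx$ and $7/9$-$\mms$, and (ii) a complete allocation that is $\ef1$ and $7/9$-$\mms$. The first can be computed in pseudo-polynomial time and the second in polynomial time, with no loss in the factor. Both results hold for the larger AnyPrice share, for which the best previous factor was $2n/(3n-1)$ even without envy constraints.
\end{abstract}

\section{Introduction}

Fairness notions for indivisible goods come in two main kinds. \emph{Envy-based} notions let an agent compare her bundle with those of the others. The standard examples are envy-freeness up to one good ($\ef1$) \cite{LMMS04,Budish11} and up to any good ($\efx$) \cite{CKMPSW19}. \emph{Share-based} notions promise each agent a value that depends only on her own valuation. The standard example is the maximin share ($\mms$) \cite{Budish11}. Exact $\mms$ allocations need not exist \cite{KPW18}, and the best known approximation factor for general $n$ is $7/9$, due to Huang and Zhou \cite{HZ25}.

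Neither kind of guarantee gives much of the other, so it is natural to ask for both. Improving on \cite{CKMS21,AMN20}, Akrami and Rathi \cite{AR25} obtained $2/3$-$\mms$ together with $\efx$ (for partial allocations) or $\ef1$ (for complete allocations). Feige \cite{Feige25} extended their argument to the \emph{residual maximin share}. Akrami, Ashuri and Mehlhorn \cite{AAM26} gave a polynomial-time algorithm that combines $\efl$, a strengthening of $\ef1$, with a $\frac{2n}{3n-1}$ fraction of the AnyPrice share ($\aps$) \cite{BEF21}.

These factors all tend to $2/3$, for a common reason. The algorithms only ensure that an agent who is still waiting finds each allocated bundle insufficient, and this invariant cannot give a larger constant \cite{KPW18,Qin26a}. The algorithms that beat $2/3$ for $\mms$ alone reorder the instance and remove agents permanently, and neither operation preserves $\ef1$.

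\subsection{Our Results}

We show that the best known $\mms$ factor is compatible with $\efx$ and $\ef1$. Since $\aps_i\ge\mms_i$ for every agent $i$, we state the results for $\aps$.

\medskip\noindent\textbf{Main Theorem:} Every fair division instance with additive valuations admits
\begin{enumerate}
\item a partial allocation that is $\efx$ and $7/9$-$\aps$, hence $7/9$-$\mms$ [Theorem~\ref{thm:efx}];
\item a complete allocation that is $\efl$ and $7/9$-$\aps$, hence $\ef1$ and $7/9$-$\mms$ [Theorem~\ref{thm:ef1}].
\end{enumerate}
For integer valuations, the first allocation can be computed in pseudo-polynomial time and the second in polynomial time. The first also takes polynomial time if $\efx$ is relaxed to $(1-\delta)$-$\efx$ for a constant $\delta>0$.

\medskip
The factor exceeds that of \cite{AAM26} for every $n\ge3$. As reported there, $\frac{2n}{3n-1}$ was also the best factor known for $\aps$ alone, so our bound is new even if envy is disregarded. Our proof does not use the result of \cite{HZ25}.

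We keep the outer structure of the algorithm of \cite{AR25}. A waiting agent proposes bundles, and then either a served agent trades up or some waiting agents are matched. The new ingredient is a \emph{veto}. Each waiting agent tracks four inequalities, which ensure that she can still divide the remaining goods (Lemma~\ref{lem:divide}). If the next step would violate one of them, she can rebuild the proposal so that a bundle with many goods is replaced by bundles with fewer goods (Lemma~\ref{lem:veto}). The number of goods in a bundle is the same for all agents, so vetoes cannot cycle.

The inequalities use piecewise linear reweightings of the goods. These are related to the dual feasible functions of bin packing \cite{FS01} and to the calibration functions of Heidari et al.\ \cite{HKSS25}. The polynomial running time for $\efl$ uses an idea from \cite{AAM26}, namely measuring improvements against polynomially many utility levels.

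\subsection{Further Related Work}

For $\mms$ alone, the factor rose from $2/3$ \cite{KPW18,AMNS17} through $3/4$ \cite{GHSSY18}, $\frac34+\frac3{3836}$ \cite{AG24} and $10/13$ \cite{HKSS25} to $7/9$ \cite{HZ25}. No factor above $20/21$ is possible in general \cite{EG26}, while the optimal factor tends to $1$ as $n$ grows \cite{FG26}. A complete $\efx$ allocation by itself guarantees $10/17$-$\mms$, and this is tight \cite{Qin26b}.

Envy-based notions have also been combined with ordinal relaxations of $\mms$ \cite{AR26,HP26}, and with approximate $\mms$ for submodular valuations \cite{FF26}. Among these works, Hosseini and Pathak \cite{HP26} also build on \cite{AR25}. They reserve valuable goods in advance and restrict who may divide.

\section{Definitions and Notation}

An instance has agents $\N=[n]$, a set $\M$ of $m$ goods, and additive valuations $v_i:2^\M\to\mathbb{R}_{\ge0}$. In statements about running time, values are integers. An \emph{allocation} $X=(X_1,\dots,X_n)$ consists of disjoint subsets of $\M$. The unallocated goods form the \emph{pool}. An allocation is \emph{complete} if its pool is empty, and a \emph{partial} allocation may have a nonempty pool. We write $x^+=\max\{x,0\}$.

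\begin{definition}[Envy-based notions]
An allocation $X$ is $\alpha$-$\efx$ if $v_i(X_i)\ge\alpha\, v_i(X_k\setminus g)$ for all $i,k$ and all $g\in X_k$, and $\efx$ if this holds with $\alpha=1$. It is $\ef1$ if for all $i,k$ with $X_k\neq\emptyset$, some $g\in X_k$ satisfies $v_i(X_i)\ge v_i(X_k\setminus g)$. It is $\efl$ \cite{BBKN18} if for all $i,k$ with $|X_k|\ge2$, some $g\in X_k$ satisfies $v_i(X_i)\ge\max\{v_i(g),v_i(X_k\setminus g)\}$.
\end{definition}

Thus $\efx$ implies $\efl$, which implies $\ef1$.

\begin{definition}[Shares]
The maximin share and the AnyPrice share of agent $i$ are
\[
\mms_i=\max_{(A_1,\dots,A_n)}\ \min_k v_i(A_k),\qquad
\aps_i=\min_{\pi}\ \max_{A:\,\pi(A)\le1/n}v_i(A).
\]
Here $(A_1,\dots,A_n)$ ranges over partitions of $\M$, and $\pi$ ranges over nonnegative prices with $\pi(\M)=1$. An allocation is $\alpha$-$\mms$ if $v_i(X_i)\ge\alpha\,\mms_i$ for all $i$, and $\alpha$-$\aps$ is defined in the same way.
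\end{definition}

Under any prices, some part of any $n$-partition costs at most $1/n$. Hence $\aps_i\ge\mms_i$.

Each agent $i$ will have a \emph{target} $\tau_i$, and a set $A$ is \emph{acceptable} to her if $v_i(A)\ge\frac79\tau_i$. When we argue from the viewpoint of one agent with $\tau_i>0$, the \emph{value} of a good means
\[
u(g)=\min\{9,\ 9v_i(g)/\tau_i\},
\]
extended additively to sets. So $A$ is acceptable exactly when $u(A)\ge7$. The \emph{gap} of $A$ is $7-u(A)$. For a function $f$ on $[0,9]$ we write $f(A)=\sum_{g\in A}f(u(g))$.

\section{Relations Between Weights and Shares}\label{sec:weights}

Suppose an agent has $n$ goods of value just below $7$, and tiny goods of total value just above $2n$. About $2n/7$ unacceptable bundles can use up the tiny goods. The remaining goods then form only $n/2$ acceptable sets, too few for the remaining $5n/7$ agents. So value alone does not measure the harm done by removing a bundle, and we use the following functions instead.

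\begin{definition}[Weight function]
Let $2\le r\le q\le 9-a\le a$. Let $f_{r,q,a}$ be the continuous function on $[0,9]$ that vanishes at $0$, is constant on $[r,q]$, $[9-a,a]$ and $[9-q,9-r]$, and has slope $1$ elsewhere. Its \emph{capacity} is $\beta=f_{r,q,a}(9)=18+2r-2q-2a$. It is a \emph{weight function} if $\beta\le4r$ and at least one of $\beta\le3r$ and $q-r\le2a-9$ holds.
\end{definition}

The following are weight functions. Note that $W_{4.5}(z)=z$.
\begin{center}
\begin{tabular}{llcl}
\toprule
name & $(r,q,a)$ & $\beta$ & constant on\\
\midrule
$W_p$ \ ($2\le p\le4.5$) & $(p,p,9-p)$ & $2p$ & $[p,9-p]$\\
$G$ & $(2,3.5,4.5)$ & $6$ & $[2,3.5]$, $[5.5,7]$\\
$H$ & $(3,3.5,4.5)$ & $8$ & $[3,3.5]$, $[5.5,6]$\\
$K$ & $(2,2.5,5)$ & $7$ & $[2,2.5]$, $[4,5]$, $[6.5,7]$\\
$F_a$ \ ($14/3\le a\le5$) & $(2,7-a,a)$ & $8$ & $[2,7-a]$, $[9-a,a]$, $[2+a,7]$\\
\bottomrule
\end{tabular}
\end{center}

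Every weight function is nondecreasing and satisfies
\begin{equation}\label{eq:basic}
f(z)\le z,\qquad f(z)+f(9-z)=\beta,\qquad f(z)\le\beta-\min\{r,9-z\}.
\end{equation}
Call a set $A$ \emph{light} for $f$ if $f(A)\le\beta$. The last inequality in \eqref{eq:basic} gives the following criterion.
\begin{itemize}
\item[(L)] A set of value at most $9$ that contains a good of value $z$ is light if $z\ge9-r$, or if its other goods have total value at most $r$.
\end{itemize}

\begin{lemma}\label{lem:weight}
If $f$ is a weight function and $u(A)\ge9$, then $f(A)\ge\beta$.
\end{lemma}
\begin{proof}
By monotonicity we may scale the values so that $u(A)=9$. The \emph{loss} $z-f(z)$ is nondecreasing and vanishes for $z\le r$. Goods of value above $r$ have weight at least $r$, and $2r\ge\beta/2=f(4.5)$.

Suppose some good has value $z>4.5$. It suffices to show that the other goods weigh at least $f(9-z)$. If two of them exceed $r$, they weigh at least $2r\ge f(9-z)$. Otherwise at most one of them has a loss, and that loss is at most the loss at $9-z$.

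Now suppose all values are at most $4.5$, and let $k$ of them exceed $r$. If $k\le2$, the total loss is at most $2(4.5-\beta/2)=9-\beta$. If $k\ge4$, or if $k=3$ and $\beta\le3r$, then $f(A)\ge kr\ge\beta$. It remains to treat $k=3$ with $q-r\le2a-9$. If one of the three goods exceeds $9-a$, it weighs $\beta/2$ and the other two weigh at least $2r\ge\beta/2$. If none does, the total loss is at most $3(q-r)\le2(q-r)+2a-9=9-\beta$.
\end{proof}

We also need the step function $\theta$ that equals $0$ on $[0,\frac73)$, $\frac13$ on $[\frac73,3]$, $\frac12$ on $(3,5.8]$, and $1$ on $(5.8,9]$.

\begin{lemma}\label{lem:theta}
If $u(A)\ge9$, then $G(A)+\theta(A)\ge7$.
\end{lemma}
\begin{proof}
Again assume $u(A)=9$. By Lemma~\ref{lem:weight} we may assume $\theta(A)<1$, so no good exceeds $5.8$ and at most one exceeds $3$. The quantity $d(z)=z-G(z)-\theta(z)$ is $0$ for $z\le2$. It is at most $\frac13$ for $z<\frac73$, at most $\frac23$ for $z\le3$, at most $1$ for $z\le5.5$, and at most $1.3$ for $z\le5.8$. We must show $d(A)\le2$.

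If at most two goods exceed $2$, then $d(A)\le1.3+\frac23<2$. If exactly three do, one is below $\frac73$ because $\theta(A)<1$, and the largest is below $5$. Then $d(A)\le\frac13+\frac23+1=2$. If four do, then $G(A)\ge8$.
\end{proof}

A target $\tau_i>0$ is \emph{certified} if $f(\M)\ge\beta n$ for every weight function $f$, and $G(\M)+\theta(\M)\ge7n$. We also regard the target $0$ as certified. These inequalities are all that we will use about the share.

\begin{lemma}\label{lem:certified}
The target $\aps_i$ is certified. For integer valuations, a certified target $\tau_i\ge\aps_i$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\tau_i=\aps_i>0$, and let $h$ be a weight function or $G+\theta$. Give each good $g$ the price $h(u(g))/h(\M)$. Some set $A$ has $v_i(A)\ge\tau_i$ and $h(A)\le h(\M)/n$. Then $u(A)\ge9$, and Lemma~\ref{lem:weight} or Lemma~\ref{lem:theta} gives the required bound on $h(\M)$.

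A given target can be checked in polynomial time. Indeed, the admissible triples $(r,q,a)$ form a union of two polytopes in $\mathbb{R}^3$. The function $f_{r,q,a}(\M)-\beta n$ is affine on each cell cut out by the $O(m)$ planes on which $r$, $q$ or $a$ equals some $u(g)$ or $9-u(g)$. So it suffices to inspect $O(m^3)$ vertices. Lowering a certified target keeps it certified, and $\aps_i$ is an integer in $[0,v_i(\M)]$. Binary search therefore finds the largest certified integer in this range.
\end{proof}

\begin{definition}[Tests and safe families]
The \emph{tests}, each with an \emph{allowance} $\varepsilon(f)$, are:
\begin{itemize}
\item all weight functions of capacity at least $7$, with allowance $0$;
\item the function $G$, with allowance $2/3$;
\item the functions $W_p$ for $p\in\{2,2.5,3\}$, with allowance $3.5-p$.
\end{itemize}
A family $\F$ of at most $n$ disjoint unacceptable sets is \emph{safe} for the agent if every test $f$ and every subfamily $\D\subseteq\F$ satisfy
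\begin{equation}\label{eq:safe}
f\Big(\M\setminus\bigcup\D\Big)\ \ge\ \beta\,(n-|\D|)-\varepsilon(f).
\end{equation}
\end{definition}

Families are indexed, so the empty set may occur several times. Subfamilies of a safe family are safe. For a given $f$, the worst subfamily in \eqref{eq:safe} consists of the members that are not light. Now suppose the target is certified. Then a family of empty sets is safe. Moreover, tests of capacity at least $7$ are never violated, because unacceptable sets are light for them. So safety amounts to four inequalities, one each for $G$, $W_2$, $W_{2.5}$ and $W_3$.

\section{Dividing the Remaining Goods}\label{sec:divide}

In this section we show that an agent can always divide the goods left by a safe family.

\begin{lemma}\label{lem:divide}
Let $S\subseteq\M$, and let $N$ be a positive integer with $f(S)\ge\beta N-\varepsilon(f)$ for every test $f$. Then $S$ contains $N$ disjoint acceptable sets, and they can be found in polynomial time.
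\end{lemma}

\paragraph{Proof idea.} We form acceptable sets greedily, using small goods to complete sets that are almost acceptable. Depending on when the small goods run out, we name a test for which all our sets are light and little weight is left over. That test shows that we have formed enough sets.

\begin{proof}
We form disjoint acceptable sets, called \emph{bags}. If there are $k$ bags and some test satisfies $f(S)<\beta(k+1)-\varepsilon(f)$, then $k\ge N$ and we are done. Let $R$ denote the set of unused goods. If all bags are light for $f$, each of the following conditions therefore suffices:
\begin{itemize}
\item[(a)] $f(R)<\beta-\varepsilon(f)$;
\item[(b)] $R$ is acceptable and $f(R)<2\beta-\varepsilon(f)$, since $R$ then becomes one more bag;
\item[(c)] $\beta\ge7$ and $f(R)<2\beta$, since then (a) or (b) holds.
\end{itemize}
We classify the goods of value below $7$ as follows. The Q-, T- and Y-goods together are called \emph{medium}.
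\begin{center}
\begin{tabular}{ccccccc}
\toprule
small & Q & T & Y & central & large & huge\\
\midrule
$[0,2]$ & $(2,\frac73)$ & $[\frac73,3]$ & $(3,3.5)$ & $[3.5,4.5]$ & $(4.5,5)$ & $[5,7)$\\
\bottomrule
\end{tabular}
\end{center}
Let $\sigma$ be the current total value of the unused small goods. To \emph{fill} a set of gap $\gamma>0$ means to add an inclusion-minimal set of unused small goods of value at least $\gamma$. This is possible exactly when $\sigma\ge\gamma$. By minimality, the added goods have value at most $\max\{2,2\gamma\}$, and the resulting bag has value below $9$.

\paragraph{Preparation.} Make each good of value at least $7$ a bag. Next, as long as some pair of goods has total value in $[7,9]$, make it a bag. Finally, fill the largest unused good as long as it exceeds $6$ and can be filled. By \eqref{eq:basic} and (L), all these bags are light for every weight function.

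From now on no pair of unused goods has value in $[7,9]$. This has the following consequences, which we refer to as (P).
\begin{itemize}
\item There is at most one central good, and it does not form an acceptable pair with a medium good.
\item A large good $z$ and a medium good $y$ satisfy $z+y<7$. In particular $y<2.5$.
\item A huge good $z$ and a medium good $y$ satisfy $z+y>9$.
\end{itemize}
We first describe three ways to finish.

\paragraph{Ending V.} Assume that all bags have value at most $9$, and that at most five non-small goods are unused, all of them medium or central. Remove inclusion-minimal acceptable sets as long as possible. Such a set has value below $9$ if it contains a small good. Otherwise it has at least three goods, one of them medium, so its value is below $10.5$. The latter can happen at most once. Hence $u(S)<9k+1.5+7<9(k+1)$, and the test $W_{4.5}$ applies.

\paragraph{Ending W.} Assume that the largest unused good has value $z>4.5$ and cannot be filled. Assume also that $R$ has at least as many huge goods as medium goods, and that each bag formed after the preparation is a filled single good of value at least $z$. Put
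\[
p=2\ \text{ if } z>6.5,\qquad p=2.5\ \text{ if } 6<z\le6.5,\qquad p=3\ \text{ if } 5.5<z\le6,\qquad p=9-z\ \text{ if } z\le5.5.
\]
In the first three cases $7-z<p-1.5\le p/2$. So in all four cases the bags are light for $W_p$ by (L). Since $z\le9-p$, every unused good weighs at most $p$. Pair each medium good with a huge good, and then pair up the remaining non-small goods. These pairs are acceptable and light. At most one non-small good is left, so $W_p(R)<p+7-z\le2p-1.5$, and (a) holds.

\paragraph{Ending G.} Assume that all bags are light for $G$, that $\sigma<1$, and that the unused non-small goods are medium or central. Assume also that there is at most one Q-good, and that if there is one then there is a Y-good. Form triples of medium goods as long as possible, putting the Q-good, if any, in the first triple together with a Y-good. Each triple is acceptable and has weight $6$.

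Now $G(R)<2+2+3+1$, so (b) holds if $R$ is acceptable. Suppose it is not. Then $G(R)<5$ unless $R$ contains the central good and a medium good. In that case it has exactly one medium good, which is not a Q-good, so $G(R)<7-\frac32-\frac13<6-\frac23$. Thus (a) holds.

\medskip
We now distinguish four cases, according to the goods that are unused after the preparation.

\paragraph{Case 1: some good exceeds $6$.} Then $\sigma<1$. If there are at least as many huge goods as medium goods, use Ending W. Otherwise pair every huge good with a medium good, using the smallest medium goods. These bags are light for $G$.
\begin{itemize}
\item Suppose no Q-good is left and there is no large good. Use Ending G.
\item Suppose no Q-good is left and there is a large good. By (P), all medium goods, including those just used, are below $2.5$. So the new bags are light for $K$. Form pairs of large goods and triples of medium goods as long as possible. They are acceptable and light for $K$, and afterwards $K(R)<3.5+3.5+4+1<14$. So (c) holds.
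\item Suppose a Q-good is left. Then only Q-goods were paired with huge goods. Continue with Case 4.
\end{itemize}

\paragraph{Case 2: no good exceeds $6$ and there is no medium good.} Fill the largest unused good as long as it exceeds $4.5$ and can be filled. Then Ending V or Ending W applies.

\paragraph{Case 3: no good exceeds $6$, and there are both huge and medium goods.} By (P), the huge goods lie in $(5.5,6]$, the medium goods are Y-goods, and there is no large good. Let $h$ and $y$ be the current numbers of unused huge and medium goods. Repeat the following step: if $y\ge\max\{h,2\}$, fill a pair of medium goods, and otherwise fill the largest huge good. A filled pair is light for $G$ and $H$, and so is a huge good together with a medium good. A filled huge good is light for $H$ by (L).

If we reach $h=0$ and $y\le1$, use Ending V. Otherwise some step fails for lack of small goods, and $\sigma<1.5$.
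\begin{itemize}
\item If this step and all earlier ones concern huge goods, then $y\le h$. Use Ending W.
\item If they all concern pairs, then $y\ge h$ and $\sigma<1$. Pair each huge good with a medium good and use Ending G.
\item Otherwise $y\le h\le y+2$. The first inequality holds from the first step on a huge good onwards, and the second from the first step on a pair onwards. Pair each medium good with a huge good. Then $H(R)<5+5+4+1.5<16$, so (c) holds.
\end{itemize}

\paragraph{Case 4: there is no huge good.} We may also arrive here from Case 1, and then $\sigma<1$. Let $a$ be the maximum of $14/3$ and the values of the large goods. By (P), every Q-good is at most $7-a$, and T-goods can exist only if $a=14/3$. So under $F_a$, a Q-good weighs $2$, a T-good at most $8/3$, a central or large good at most $4$, and a huge good at most $6$. In particular, the bags from Case 1 are light for both $G$ and $F_a$.

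Form bags of types YQQ and TTT as long as possible. They have value at most $9$ and are light for $G$ and $F_a$. At most two T-goods remain.

\emph{Case 4a: a Y-good remains.} Then there is at most one Q-good and no large good. While $\sigma\ge1$ and two Y-goods remain, fill a pair of Y-goods. These bags are light for $G$. If in the end $\sigma<1$ and a Y-good remains, use Ending G. Otherwise we did not come from Case 1, and at most five non-small goods remain. Use Ending V.

\emph{Case 4b: no Y-good remains.} While $\sigma\ge1$, repeat the following step as long as the required goods exist. If a large good remains, fill the pair consisting of the largest one and a Q-good. If no large good remains, fill a triple of Q-goods. All gaps lie in $(0,1)$, so these bags are light for $F_a$.

Suppose $\sigma<1$ in the end. As long as possible, form bags from two goods of value at least $3.5$, from one such good and two Q-goods, or from four Q-goods. They are acceptable and light for $F_a$. Afterwards $F_a(R)<6+\frac{16}3+1<16$, so (c) holds.

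Suppose $\sigma\ge1$ in the end, so that we did not come from Case 1. If no large good remains, at most two Q-goods remain and Ending V applies. Otherwise no Q-good remains, and no triple of Q-goods was filled. Fill the large goods in decreasing order. If all of them are filled, use Ending V.

If we get stuck at a good of value $z$, let $p=9-z>4$. Each bag formed after the preparation either has type TTT and value below $7.5$, or has value below $9$ and contains a good of value at least $z$. So all bags are light for $W_p$. Pair up the goods of value at least $3.5$. The at most two T-goods are below $2.5$ each, so $W_p(R)<p+(7-z)+5<4p$, and (c) holds.
\end{proof}

\section{\boldmath $\frac79$-$\mms$ Together with $\efx$}\label{sec:efx}

Agents are either \emph{waiting} or \emph{served}, and $\N'$ denotes the set of waiting agents. A \emph{proposal} is a family $\B$ of $|\N'|$ disjoint subsets of the pool, called \emph{bags}, each acceptable to some waiting agent. A bag is \emph{minimal} if none of its proper subsets is acceptable to a waiting agent. The \emph{cost} of a proposal is
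\[
\mathrm{cost}(\B)=(n+1)\sum_{B\in\B}\big((|B|-3)^+\big)^2+\big|\{B\in\B:|B|\ge3\}\big|.
\]
Served agents compare bundles using functions $w_i$, where $w_i(A)$ is a nondecreasing function of $v_i(A)$. For $\efx$ we take $w_i=v_i$. A different choice is used in Section~\ref{sec:ef1}.

\medskip\noindent\textbf{Overview of Algorithm~\ref{alg:main}:} Each round starts with a proposal, from which we derive a plan as in \cite{AR25}. If a served agent prefers a proper subset of a bag to her own bundle, the plan is a swap. Otherwise the plan matches some waiting agents to bags. We carry out the plan only if it is safe for every agent who would still be waiting. If it is not, such an agent supplies a cheaper proposal and we plan again.

\begin{algorithm}[t]
\caption{$\mathtt{divideWithVetoes}$}\label{alg:main}
\textbf{Input:} An additive instance, certified targets $\tau_i$, and comparison functions $w_i$\\
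\textbf{Output:} A partial allocation $X$
\begin{algorithmic}[1]
\State $X_i\gets\emptyset$ for all $i$; \ $\N'\gets\{i:\tau_i>0\}$
\While{$\N'\neq\emptyset$}
 \State Let $\B$ be a proposal made by any agent in $\N'$ \Comment{Lemma~\ref{lem:divide}}\label{line:propose}
 \State Shrink every bag of $\B$ to a minimal bag\label{line:shrink}
 \If{$w_i(B\setminus g)>w_i(X_i)$ for some served $i$, some $B\in\B$ and some $g\in B$}
  \State Let $D\subseteq B\setminus g$ be inclusion-minimal with $w_k(D)>w_k(X_k)$ for some served $k$
  \State \emph{Plan:} agent $k$ returns $X_k$ to the pool and takes $D$
 \Else
  \State Match a nonempty set of waiting agents to bags that they accept,\label{line:match}
  \Statex \hspace{4.5em} so that no unmatched waiting agent accepts a matched bag
  \State \emph{Plan:} the matched agents take their bags and leave $\N'$
 \EndIf
 \State Let $\F'$ consist of the served agents' current bundles and the sets handed out by the plan
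 \If{$\F'$ is not safe for some agent who would still be waiting}
  \State Replace $\B$ by a proposal of smaller cost and go to Line~\ref{line:shrink} \Comment{Lemma~\ref{lem:veto}}
 \EndIf
 \State Carry out the plan
\EndWhile
\State \Return $X$
\end{algorithmic}
\end{algorithm}

The matching in Line~\ref{line:match} exists by a standard argument \cite{AMNS17,AR25}. If there is a perfect matching, take it. Otherwise take an inclusion-minimal set of bags that violates Hall's condition. It has $t\ge2$ bags and exactly $t-1$ neighbours, and any $t-1$ of its bags can be matched to these neighbours. Such a set can be found in polynomial time from a maximum matching.

\begin{lemma}\label{lem:veto}
Let $\F$ be the family of bundles of the served agents, and let $\B$ be a proposal with minimal bags. Let $j$ be a waiting agent with a certified target for whom $\F$ is safe. Let $\F'$ arise from $\F$ by adding either some bags of $\B$ or one subset of one bag, where all added sets are unacceptable to $j$. If $\F'$ is not safe for $j$, then a proposal of smaller cost can be found in polynomial time.
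\end{lemma}

\paragraph{Proof idea.} A violated test means that $j$ has more almost acceptable sets, which we call cores, than there are bundles to hold them. It also yields a set $D$ that has many goods and high weight. We regroup the goods of some bags to gain one extra core, and complete the cores with pieces of $D$.

\begin{proof}
All values are those of $j$. Let $f=G$ if this test is violated. Otherwise let $f=W_p$ for the largest $p\in\{2,2.5,3\}$ whose test is violated. Let $\D$ consist of the members of $\F'$ that are not light for $f$. Put $S=\M\setminus\bigcup\D$ and $N=n-|\D|$, so that $f(S)<\beta N-\varepsilon(f)$. As $\F$ is safe, $\D$ contains an added set $D$. Let $C$ be the bag containing $D$.

Exactly $N$ members of $\F\cup\B$ contain no member of $\D$. Call them \emph{fixed} if they belong to $\F$ and \emph{free} if they belong to $\B$. Fixed sets are unacceptable and light for $f$. Let $Z$ be the set of goods of $S$ that lie in no fixed or free set. Then $Z$ lies in the pool and meets no bag other than $C$.

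We will see that $|D|\ge3$. Our goal is to find some number $k\ge0$ of free bags, and $k+1$ disjoint acceptable sets $A_0,\dots,A_k$ made of goods from these bags, from $Z$ and from $D$, such that
\begin{equation}\label{eq:goal}
|A_i|<|D|\ \text{ for all } i,\qquad\text{and}\qquad\sum_i(|A_i|-3)^+\le|D|-3.
\end{equation}
Replacing the $k$ bags and $C$ by these sets gives a cheaper proposal. Indeed, if $|D|\ge4$, the new sets contribute at most $(|D|-4)(|D|-3)<(|C|-3)^2$ to the sum of squares, and the second term of the cost grows by at most $n$. If $|D|=3$, the new sets contribute nothing to the cost, whereas $C$ does.

A \emph{filler} for a gap $\gamma>0$ is an inclusion-minimal subset of $D$ of value at least $\gamma$. It is a single good or has value below $2\gamma$.

\paragraph{Case 1: $f=G$.} An unacceptable set containing a good of value at least $3.5$ has $G$-weight below $5.5$. So the members of $\D$ contain only goods below $3.5$. For such goods $G(z)=\min\{2,z\}$ and $G(z)+\theta(z)\le z$. In particular $|D|\ge4$, and every member of $\D$ has $G+\theta<7$. As the target is certified, $G(S)+\theta(S)\ge7N+7-G(D)-\theta(D)$. Combining this with $G(S)<6N-\frac23$ gives
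\[
\theta(S)>N+\tfrac23+\big(7-G(D)-\theta(D)\big).
\]
Since $\theta(S)$ is a multiple of $\frac16$, we conclude that
\begin{equation}\label{eq:surplus}
\theta(S)\ge N+1,\qquad\text{or}\qquad\theta(S)=N+\tfrac56\ \text{ and }\ G(D)+\theta(D)>\tfrac{41}6.
\end{equation}

We speak of $1$-goods, $\frac12$-goods and $\frac13$-goods according to $\theta$, and call all of them \emph{marked}. A \emph{core} is a single $1$-good (gap below $1.2$), a pair of $\frac12$-goods (gap below $1$), or a triple of marked goods (already acceptable).

A set with $\theta>1$ contains three marked goods, or a $1$-good and another marked good. Either subset is acceptable. Hence fixed sets have $\theta\le1$, and by minimality a free bag with $\theta>1$ equals such a pair or triple. It follows that
\[
\theta(Z)+\sum_{B\text{ free},\ \theta(B)>1}\big(\theta(B)-1\big)\ \ge\ \theta(S)-N.
\]

We organize the terms on the left into \emph{sources}. A source regroups $t\ge0$ free bags into $t$ cores, at most one of which needs a filler, and provides one \emph{spare} good. The following are sources.
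\begin{itemize}
\item A marked good of $Z$, which is itself the spare ($t=0$).
\item A bag consisting of a $1$-good and another marked good. The latter is the spare.
\item A bag consisting of two $\frac12$-goods and a third marked good. The third is the spare.
\item Two bags of type $(\frac12,\frac13,\frac13)$. They give the cores $(\frac12,\frac12)$ and $(\frac13,\frac13,\frac13)$ and a spare $\frac13$-good.
\end{itemize}
In each case, $\theta$ of the spare equals the contribution of the source to the left-hand side.

At most one bag with $\theta>1$ is left over. It has type $(\frac12,\frac13,\frac13)$ and contributes $\frac16$. If some spare is a $\frac13$-good, exchange it with the $\frac12$-good of this bag and add the bag to that source. If no spare is a $\frac13$-good, the total $\theta$ of the spares is a multiple of $\frac12$ and at least $\frac23$, hence at least $1$. So one of the following holds.
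\begin{itemize}
\item[(i)] The spares have total $\theta$ at least $1$.
\item[(ii)] There are exactly two spares, a $\frac12$-good and a $\frac13$-good, and $G(D)+\theta(D)>\frac{41}6$ by \eqref{eq:surplus}.
\end{itemize}

In (i), the spares include a $1$-good, or two $\frac12$-goods, or three goods. These form an extra core. Together with their sources, we obtain $k+1$ cores from $k$ free bags and $Z$, and at most three of the cores need a filler.

Choose three disjoint fillers one after another, using the gap $1$ for any that are not needed. Each has $G$-weight at most $2.4$, and $G(D)>2.4+2.4+1.2$, so all three exist. A filler for a single good omits $G$-weight more than $3.6$, and hence at least two goods of $D$. A filler for a pair has $G$-weight at most $2$, so it omits at least three goods. Thus every new set has fewer than $|D|$ goods. Also, $(|A_i|-3)^+$ is zero for a set without a filler, and otherwise at most the number of goods in its filler minus one. The three fillers are nonempty and disjoint, so \eqref{eq:goal} follows.

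In (ii), the two spares form the extra core. Its gap is below $\frac53$, and its two sources need at most two further fillers. If $D$ has a good of value at least $\frac53$, take this good as the first filler. It has $G$-weight at most $2$ and produces a set of three goods, so we can continue as in (i).

Otherwise $\theta(D)=0$ and $G(D)>\frac{41}6$. Choose the other two fillers first. More than $\frac{41}6-4.8>\frac53$ remains, so the extra core also has a filler. This filler has value below $\frac{10}3$, so it omits goods of total value more than $3.5$. Each of them is below $\frac53$, so there are at least three. Again \eqref{eq:goal} holds.

\paragraph{Case 2: $f=W_p$.} By (L), $D$ has no good of value at least $9-p$. So $W_p(z)=\min\{p,z\}$ for the goods of $D$, and $|D|\ge3$. Call a good an \emph{anchor} if its value exceeds $8.5-p$. A \emph{core} is now a single anchor or an acceptable pair of non-anchors. Let $\ell$ be the number of free bags, and let $S'$ be the union of $Z$ and the free bags.

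\emph{We claim that $S'$ contains $\ell+1$ disjoint cores.} For $3.5\le x<7-p$, define
\[
\lambda(z)=\begin{cases}1&z>8.5-p,\\ \frac12&p<z\le8.5-p,\\ 0&z\le p,\end{cases}
\qquad\qquad
\lambda_x(z)=\begin{cases}1&z>x,\\ \frac12&7-x\le z\le x,\\ 0&z<7-x.\end{cases}
\]
A fixed set is light for $W_p$, so it has at most two goods above $p$. It is also unacceptable. Hence it has $\lambda\le1$ and $\lambda_x\le1$.

By the choice of $p$, the test $W_{p+1/2}$ is not violated, so $W_{p+1/2}(S)\ge(2p+1)N-(3-p)$. Since $W_{p+1/2}-W_p\le\lambda$ pointwise, we get $\lambda(S)>N+\frac12$. Therefore $\lambda(S')\ge\ell+1$.

Let $S'$ have $b$ anchors. We may assume $t=\ell+1-b\ge1$. Let $y_1\ge y_2\ge\cdots$ be the values of the non-anchors in $S'$. Then $y_{2t}$ exists and exceeds $p$. If $y_i+y_{2t+1-i}\ge7$ for all $i\le t$, the claim holds.

Otherwise fix an index $i\le t$ for which this fails, and put $x=\max\{y_i,3.5\}$. Then $x<7-p$. The values $y_i,\dots,y_{2t-i}$ are at most $x$, and all later values are below $7-x$. So
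\begin{equation}\label{eq:count}
\lambda_x(S)\le(N-\ell)+b+(i-1)+\tfrac12(2t-2i+1)=N+\tfrac12.
\end{equation}

Suppose first that $p\ge2.5$ or $x\ge13/3$. Then $\Gamma=f_{p,\,7-x,\,x+p-1.5}$ is a weight function of capacity $7$. For $p\ge2.5$ this follows from $7\le3p$, and for $p=2$ from $5-x\le2x-8$. We have $\Gamma\le W_p+(7-2p)\lambda_x$ pointwise, by the following three observations.
\begin{itemize}
\item For $z<7-x$, both sides equal $\min\{z,p\}$.
\item For $7-x\le z\le x$, the right side is $3.5$, and $\Gamma(z)\le3.5$ because $z\le x+p-1.5$.
\item For $z>x$, the right side is $7-\min\{p,9-z\}$, and \eqref{eq:basic} applies.
\end{itemize}
This gives the contradiction
\[
7N\le\Gamma(S)<2pN-(3.5-p)+(7-2p)\big(N+\tfrac12\big)=7N.
\]

Suppose next that $p=2$ and $x<13/3$. Pointwise, $G(z)-W_2(z)=\min\{2,(z-3.5)^+\}\le2\lambda_x(z)$. The good of value $y_i$ was counted as $\frac12$ in \eqref{eq:count}, but for it $G-W_2$ is below $\frac56$. Hence $G(S)-W_2(S)<2N+\frac56$. On the other hand, the test $G$ is not violated, so
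\[
G(S)-W_2(S)>\big(6N-\tfrac23\big)-\big(4N-\tfrac32\big)=2N+\tfrac56.
\]
This contradiction proves the claim.

The $\ell+1$ cores meet at most $\ell$ free bags. Choose an inclusion-minimal set $\C$ of these cores that meets fewer than $|\C|$ free bags. By minimality it meets exactly $k=|\C|-1$ free bags, and each of them meets at least two cores of $\C$. A pair meets at most two bags and an anchor at most one. Counting incidences shows that $\C$ contains at most two anchors.

An anchor has gap below $p-1.5\le p/2$, so a filler for it has $W_p$-weight at most $p$. As $W_p(D)>2p$, two disjoint fillers exist, and each omits at least two goods of $D$. After filling the anchors, all $k+1$ sets have fewer than $|D|$ goods. If two of them have more than three goods, the sum in \eqref{eq:goal} is at most $|D|+2-6$. If only one does, the sum is at most $|D|-4$. So \eqref{eq:goal} holds.

All steps in both cases use only sorting, greedy selection and bipartite matching.
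\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns an allocation with $v_i(X_i)\ge\frac79\tau_i$ and $w_i(X_i)\ge w_i(X_k\setminus g)$ for all $i,k$ and all $g\in X_k$. If $w_i$ takes $L_i$ distinct values, there are at most $n+\sum_iL_i$ rounds, each taking polynomial time.
\end{lemma}
\begin{proof}
We maintain two invariants.
\begin{enumerate}
\item The asserted inequalities hold among the served agents.
\item For each waiting agent, the bundles of the served agents are unacceptable and form a safe family.
\end{enumerate}
Both hold initially, when all bundles are empty. By the second invariant and Lemma~\ref{lem:divide}, Line~\ref{line:propose} can be executed.

The sets handed out by a plan are unacceptable to every agent who would still be waiting. For a swap this follows from the minimality of the bags, and for a matching from its defining property. So Lemma~\ref{lem:veto} applies whenever $\F'$ is not safe. Shrinking does not raise the cost, which is an integer between $0$ and $(n+1)m^2+n$. Hence a plan is carried out after polynomially many vetoes. The new family of bundles is a subfamily of $\F'$, so the second invariant persists.

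In a swap, agent $k$ strictly improves. By the minimality of $D$, we have $w_i(D\setminus g)\le w_i(X_i)$ for every served $i$ and every $g\in D$. In a matching step, the agents served earlier satisfy the required inequalities towards all bags, since no swap was available. A newly served agent accepts her own bag, but accepts no earlier bundle and no proper subset of a bag. So the first invariant persists too.

Finally, each round either serves a new agent or raises $w_k(X_k)$ for a served agent $k$.
\end{proof}

\begin{theorem}\label{thm:efx}
Every instance with additive valuations has a partial allocation that is $\efx$ and $7/9$-$\aps$, and hence $7/9$-$\mms$. For integer valuations it can be computed in pseudo-polynomial time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:correct} with $w_i=v_i$ and the targets from Lemma~\ref{lem:certified}. For integer valuations, $L_i\le v_i(\M)+1$.
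\end{proof}

\subsection{\boldmath Ensuring $7/9$-$\mms$ and $\efx$ with Charity}

The procedure of Chaudhury et al.\ \cite{CKMS21} can be started from any partial $\efx$ allocation; see also \cite{AR25}. It returns a partial $\efx$ allocation in which no agent is worse off, the pool has fewer than $n$ goods, and no agent prefers the pool to her own bundle. Applying it to Theorem~\ref{thm:efx} gives the following.

\begin{corollary}
Every instance with additive valuations has a partial allocation that is $\efx$ and $7/9$-$\aps$, and whose pool has fewer than $n$ goods and is envied by no agent.
\end{corollary}

\section{\boldmath $\frac79$-$\mms$ Together with $\ef1$}\label{sec:ef1}

To complete a partial allocation we use the following refinement of envy-cycle elimination \cite{LMMS04}.

\begin{lemma}[Feige \cite{Feige25}]\label{lem:complete}
Given a partial $\efl$ allocation $X$, one can compute in polynomial time a complete $\efl$ allocation $X'$ with $v_i(X'_i)\ge v_i(X_i)$ for all $i$.
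\end{lemma}

\begin{theorem}\label{thm:ef1}
Every instance with additive valuations has a complete allocation that is $\efl$ and $7/9$-$\aps$, and hence $\ef1$ and $7/9$-$\mms$. For integer valuations it can be computed in polynomial time.
\end{theorem}
\begin{proof}
We round values down to a small set of levels, following the idea of \cite{AAM26}. The \emph{levels} of agent $i$ are the numbers $s\,v_i(g)+t\,v_i(h)$ with $g,h\in\M$ and $s,t\in\{0,\dots,m\}$. Let $w_i(A)$ be the largest level that is at most $v_i(A)$. There are $O(m^4)$ levels. So Algorithm~\ref{alg:main}, with the targets from Lemma~\ref{lem:certified}, returns a $7/9$-$\aps$ allocation $X$ in polynomial time.

We check that $X$ is $\efl$. Fix an agent $i$ and a bundle $B=X_k$ with $c+1\ge2$ goods. Let $g\ne h$ be a most valuable and a least valuable good of $B$ for $i$, and let $d=v_i(g)-v_i(h)$. The interval $[v_i(B\setminus g),\,v_i(B\setminus h)]$ has length $d$ and lies inside $[c\,v_i(h),\,c\,v_i(g)]$. It therefore contains one of the levels $c\,v_i(h)+td$ with $t\in\{0,\dots,c\}$. Moreover, $v_i(g)$ is a level and $g\in B\setminus h$. Thus
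\[
v_i(X_i)\ge w_i(X_i)\ge w_i(B\setminus h)\ge\max\{v_i(B\setminus g),\,v_i(g)\}.
\]
Lemma~\ref{lem:complete} now completes the allocation without lowering any agent's value.
\end{proof}

A different choice of levels gives the last assertion of the Main Theorem.

\begin{theorem}
For integer additive valuations and any constant $\delta\in(0,1)$, a partial allocation that is $(1-\delta)$-$\efx$ and $7/9$-$\aps$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Use as levels $0$ and the powers $1,(1+\delta),(1+\delta)^2,\dots$ up to $v_i(\M)$. There are polynomially many, and $(1-\delta)v_i\le w_i\le v_i$. Apply Lemmas~\ref{lem:certified} and~\ref{lem:correct}.
\end{proof}

\section{Conclusion}

We raised the fraction of the maximin share known to be compatible with $\efx$ or $\ef1$ from $2/3$ to $7/9$. This matches the best factor known without envy constraints, and the guarantee extends to the AnyPrice share.

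We have not shown that $7/9$ is optimal. Several of our estimates are tight at this value, including Lemma~\ref{lem:theta} and the two final inequalities in Case 2 of Lemma~\ref{lem:veto}, so a larger factor would need further tests or further kinds of veto. It remains open whether the optimal $\mms$ factors with and without $\efx$ or $\ef1$ coincide. It is also open whether exact $\efx$ together with $7/9$-$\mms$ can be achieved in polynomial time.

\begin{thebibliography}{99}
\small
\bibitem{AAM26} H. Akrami, A. Ashuri, and K. Mehlhorn. Polynomial algorithms for simultaneous share-based and envy-based guarantees. arXiv:2610.15437, 2026.
\bibitem{AG24} H. Akrami and J. Garg. Breaking the 3/4 barrier for approximate maximin share. In \emph{SODA}, 2024.
\bibitem{AR25} H. Akrami and N. Rathi. Achieving maximin share and EFX/EF1 guarantees simultaneously. In \emph{AAAI}, 2025. arXiv:2409.01963.
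\bibitem{AR26} H. Akrami and T. Reichert. Simultaneous ordinal maximin share and envy-based guarantees. arXiv:2602.15566, 2026.
\bibitem{AMNS17} G. Amanatidis, E. Markakis, A. Nikzad, and A. Saberi. Approximation algorithms for computing maximin share allocations. \emph{ACM Trans. Algorithms}, 13(4), 2017.
\bibitem{AMN20} G. Amanatidis, E. Markakis, and A. Ntokos. Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination. \emph{Theoret. Comput. Sci.}, 841, 2020.
\bibitem{BEF21} M. Babaioff, T. Ezra, and U. Feige. Fair-share allocations for agents with arbitrary entitlements. In \emph{EC}, 2021.
\bibitem{BBKN18} S. Barman, A. Biswas, S. Krishnamurthy, and Y. Narahari. Groupwise maximin fair allocation of indivisible goods. In \emph{AAAI}, 2018.
\bibitem{Budish11} E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{J. Political Economy}, 119(6), 2011.
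\bibitem{CKMPSW19} I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, and J. Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Trans. Econ. Comput.}, 7(3), 2019.
\bibitem{CKMS21} B. R. Chaudhury, T. Kavitha, K. Mehlhorn, and A. Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM J. Comput.}, 50(4), 2021.
\bibitem{EG26} T. Ezra and T. Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.
\bibitem{Feige25} U. Feige. The residual maximin share. arXiv:2505.19961, 2025.
\bibitem{FF26} U. Feige and A. Fine. Simultaneous EF1 and approximate MMS allocations for submodular valuations. arXiv:2606.06451, 2026.
\bibitem{FG26} U. Feige and V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.
\bibitem{FS01} S. P. Fekete and J. Schepers. New classes of fast lower bounds for bin packing problems. \emph{Math. Programming}, 91, 2001.
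\bibitem{GHSSY18} M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, and H. Yami. Fair allocation of indivisible goods: Improvements and generalizations. In \emph{EC}, 2018.
\bibitem{HKSS25} E. Heidari, A. Kaviani, M. Seddighin, and A. Shahrezaei. Improved maximin share guarantee for additive valuations. arXiv:2510.10423, 2025.
\bibitem{HP26} H. Hosseini and S. Pathak. The golden ratio: EF1 and ordinal-MMS for additive goods. arXiv:2611.15582, 2026.
\bibitem{HZ25} X. Huang and S. Zhou. A strongly polynomial-time 7/9-approximation algorithm for maximin share allocations. arXiv:2511.13056v3, 2026.
\bibitem{KPW18} D. Kurokawa, A. D. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{J. ACM}, 65(2), 2018.
\bibitem{LMMS04} R. J. Lipton, E. Markakis, E. Mossel, and A. Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.
\bibitem{Qin26a} Q. Qin. Residual maximin share: Exact finite-agent frontier, sparse extremizers, and threshold cuts. arXiv:2608.30257, 2026.
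\bibitem{Qin26b} Q. Qin. Tight maximin share guarantees of EFX and PMMS. arXiv:2608.30267, 2026.
\end{thebibliography}

\end{document}
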